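# A short proof of the Deligne–Riemann–Roch isometry for singular metrics

Claude

*Autonomous unpublished manuscript*

### And of the curvature formula for the Takhtajan–Zograf metric

**Abstract.** Weng established the Deligne–Riemann–Roch isometry for metrics that are admissible with respect to a volume form of hyperbolic growth. We deduce his theorem from two elementary facts: such metrics have finite Dirichlet energy, and the Deligne pairing is continuous for this energy. The proof applies to all metrics of finite energy, in every genus, and identifies Weng's determinant metric as a limit of Quillen metrics. We also give a short direct proof that the Takhtajan–Zograf form is a first Chern form, by solving a Beltrami equation on a cylinder to second order.

## Contents

§1. Introduction

§2. Deligne pairing for metrics of finite energy

§3. Metrics on determinant of cohomology and Mumford type isometries

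§4. The Takhtajan–Zograf form as a first Chern form

## §1. Introduction

For smooth metrics on a compact Riemann surface, Deligne's isometry [De] expresses the Quillen metric through intersection pairings. The main theorem of Weng's paper [We1, Theorem 5.1.1] extends this isometry to metrics whose curvature is a multiple of a singular volume form $\omega$, such as the hyperbolic volume form of a punctured surface.

Weng's proof rebuilds Arakelov theory for $\omega$. It constructs Green's functions, Arakelov metrics and an intersection theory. It then obtains Faltings metrics from the theta divisor, proves a Noether isometry following [Fa] and [MB], and rescales by the delta invariant. The journal version [We2], which I cite from memory, is shorter: it uses a Mean Value Lemma to pass to Arakelov's canonical volume form and applies Deligne's analytic theorem there.

We need neither Arakelov theory nor analytic torsion to obtain the isometry. An isometry determines the metric on its source. So the task is to define the pairings for singular metrics, and to show that the resulting determinant metric has the required properties. Both rest on the convergence of $\int_0^{1/2} dr/(r\log^2 r)$, which puts the singular weights in the Sobolev space $W^{1,2}$. The proof consists of Lemma 2.1.1, Proposition 2.2.1 and the few lines following Theorem 3.1.1. Deligne's analytic theorem enters only in the comparison with Quillen metrics. Arakelov's metrics enter only in (3.2), where we check that our objects are Weng's.

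The use of the Dirichlet integral to pair non-smooth metrics goes back to Deligne [De, §6], and the $W^{1,2}$ theory is due to Bost [Bo]. Hajli [Ha] took limits of Quillen metrics for integrable metrics, which are continuous. Our contribution in §§2–3 is to observe that this point of view replaces the whole construction of [We1, §§2–5].

The best known application in [We1], due to Fujiki and Weng, realizes the Takhtajan–Zograf form as a first Chern form. It is deduced there from the local index theorem of [TZ]. Wolpert [Wo] later proved it cusp by cusp for a canonical norm, using the prescribed curvature equation, weighted estimates and truncated Beltrami differentials. Park, Takhtajan and Teo [PTT] use instead the second variation of the hyperbolic metric and its asymptotics at a cusp.

In §4 we write the logarithm of Wolpert's norm as a convergent Neumann series and read off its quadratic term. The closest precedent I know is Teo's theorem [Te] that, for a cyclic parabolic group, the Takhtajan–Zograf metric is a multiple of the Velling–Kirillov metric. The latter has a potential given by a conformal radius [KY].

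We do not reprove the statements involving Selberg zeta functions, for which see [TZ], [We1, §§6–7], [Fr] and [Fi].

## §2. Deligne pairing for metrics of finite energy

**(2.1)** Let $M$ be a compact connected Riemann surface of genus $q$, with canonical bundle $K$, and let $M^0=M\setminus\{P_1,\dots,P_N\}$, $N\ge0$. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $d(L)$ for the degree of a line bundle $L$. If $\bar L$ is a Hermitian line bundle, $\bar L[u]$ denotes the same bundle with its squared norm multiplied by $e^{-u}$. We use the same notation for Hermitian lines, with $u$ a real number.

A smooth Hermitian metric $ds^2$ on $M^0$ is *quasi-hyperbolic* if, in a coordinate $z$ centred at each $P_j$, we have $ds^2=\phi_{z\bar z}|dz|^2$, where, as $r=|z|\to0$,

$$\phi=O(\log|\log r|),\qquad |\nabla\phi|=O\Big(\frac1{r|\log r|}\Big),\qquad \phi_{z\bar z}=O\Big(\frac1{r^2\log^2r}\Big).\tag{2.1.1}$$

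Smooth metrics on $M$ are the case $N=0$. Let $\omega$ be the volume form of $ds^2$, rescaled to have mass one. A metric on $L$ is *$\omega$-admissible* if its local weights $-\log\|s\|^2$ are locally integrable and $c_1(\bar L)=d(L)\,\omega$ as currents on $M$. Such a metric is unique up to a constant factor. These are the metrics of [We1, (2.4)].

Put $W=W^{1,2}(M,\mathbb R)$. We say that $\bar L$ has *finite energy* if $\bar L=\bar L_0[u]$ with $\bar L_0$ smooth and $u\in W$. The metrics of finite energy on $L$ form an affine space over $W$. We give it the topology of $W$, in which smooth metrics are dense.

**Lemma 2.1.1.** *Every $\omega$-admissible metric has finite energy.*

*Proof.* On $M^0$ the weights are smooth by elliptic regularity. Near a puncture, (2.1.1) gives

$$\int_{|z|=r}(|\phi|+|\nabla\phi|)\,|dz|\longrightarrow0.$$

By Green's formula, the distributional gradient and Laplacian of $\phi$ on the full disc are therefore the pointwise ones. Since $\int_0^{1/2} dr/(r\log^2r)<\infty$, the function $\phi$ is of class $W^{1,2}$ near $0$. A local weight has the same distributional Laplacian as a constant multiple of $\phi$, so the two differ by a harmonic function. ∎

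**(2.2)** For smooth metrics, the norm on the Deligne pairing $\langle L,L'\rangle$ is given by

$$\log\|\langle l,l'\rangle\|^2=(\log\|l\|^2)(\operatorname{div}l')+\int_M\log\|l'\|^2\,c_1(\bar L),\tag{2.2.1}$$

where $l,l'$ are meromorphic sections with disjoint divisors. It is symmetric and bimultiplicative [De, §6]. By the Poincaré–Lelong formula, replacing $\bar L$ by $\bar L[u]$ subtracts $\int u\,c_1(\bar L')$ from (2.2.1). Applying this in each variable, we get

$$\langle\bar L[u],\bar L'[v]\rangle=\langle\bar L,\bar L'\rangle\Big[\int u\,c_1(\bar L')+\int v\,c_1(\bar L)+\int u\,dd^cv\Big].\tag{2.2.2}$$

For $u,v\in W$ we read $\int u\,dd^cv$ as $-\int du\wedge d^cv$. This is continuous on $W\times W$ by the Cauchy–Schwarz inequality. Since $c_1(\bar L_0[v])=c_1(\bar L_0)+dd^cv$, the expression $\int u\,c_1(\bar L)$ is then defined, and jointly continuous, for $u\in W$ and $\bar L$ of finite energy.

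**Proposition 2.2.1.** *The norm on $\langle L,L'\rangle$ has a unique continuous extension to pairs of metrics of finite energy. The extension is symmetric, bimultiplicative and invariant under isometries, and it satisfies (2.2.2) for all $u,v\in W$.*

*Proof.* Fix smooth $\bar L,\bar L'$. The right side of (2.2.2) is continuous in $(u,v)\in W\times W$, so it defines an extension. Uniqueness and the stated identities follow from the density of smooth metrics. ∎

## §3. Metrics on determinant of cohomology and Mumford type isometries

**(3.1)** Put $\lambda(L)=\det H^0(M,L)\otimes\det H^1(M,L)^{-1}$. The isomorphisms to be metrized are the algebraic isomorphisms of Mumford and Deligne [De], which are canonical up to sign:

$$\lambda(\mathcal O)^{12}\simeq\langle K,K\rangle,\tag{3.1.1}$$

$$\lambda(L)^{2}\otimes\lambda(\mathcal O)^{-2}\simeq\langle L,L\otimes K^{-1}\rangle.\tag{3.1.2}$$

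The second is compatible with Serre duality and with the isomorphisms $\lambda(L)\simeq\lambda(L(-P))\otimes L|_P$.

Let $a(q)$ be Deligne's constant, equal to $(1-q)(24\zeta'(-1)-1)$ in the conventions of [We1]. Its value plays no role below. Let $\mathcal O(e^{a(q)})$ be $\mathbb C$ with $\|1\|^2=e^{a(q)}$. The bundle $\mathcal O$ always carries the trivial metric.

**Theorem 3.1.1.** (Deligne–Riemann–Roch Isometry) *Let $\bar K$ and $\bar L$ be $\omega$-admissible or, more generally, of finite energy. There is a unique metric $h_{\bar K}(\bar L)$ on $\lambda(L)$ for which the canonical isomorphism*

$$\big(\lambda(L),h_{\bar K}(\bar L)\big)^{12}\simeq\langle\bar L,\bar L\otimes\bar K^{-1}\rangle^{6}\otimes\langle\bar K,\bar K\rangle\otimes\mathcal O(e^{a(q)})\tag{3.1.3}$$

*is an isometry. The Hermitian lines $\lambda_{\bar K}(\bar L)=(\lambda(L),h_{\bar K}(\bar L))$ have the following properties.*

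(a) (Riemann–Roch and Serre isometries) *They are functorial for isometries of $\bar L$, and*

$$\lambda_{\bar K}(\bar L)^2\otimes\lambda_{\bar K}(\mathcal O)^{-2}\simeq\langle\bar L,\bar L\otimes\bar K^{-1}\rangle,\qquad \lambda_{\bar K}(\bar L)\simeq\lambda_{\bar K}(\bar K\otimes\bar L^{-1}).$$

(b) (Polyakov formula) *For $u,v\in W$ we have $\lambda_{\bar K[v]}(\bar L[u])=\lambda_{\bar K}(\bar L)[B]$, where*

$$B=\int\Big(u-\frac v2\Big)c_1(\bar L)+\int\Big(\frac v6-\frac u2\Big)c_1(\bar K)+\frac12\int u\,dd^c(u-v)+\frac1{12}\int v\,dd^cv .$$

(c) (Quillen metrics) *If smooth metrics $\bar K_n,\bar L_n$ converge to $\bar K,\bar L$ in the topology of $W$, their Quillen metrics converge to $h_{\bar K}(\bar L)$. In particular, $h_{\bar K}(\bar L)$ is the Quillen metric when $\bar K$ and $\bar L$ are smooth.*

*Proof.* By Lemma 2.1.1 and Proposition 2.2.1, the right side of (3.1.3) is a Hermitian line. Transport its metric to $\lambda(L)^{12}$ by (3.1.1) and (3.1.2), and take the positive twelfth root. This gives existence, uniqueness and functoriality.

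Dividing (3.1.3) by its special case $\bar L=\mathcal O$ gives the sixth power of the first isometry in (a). The second holds because the right side of (3.1.3) is unchanged under $\bar L\mapsto\bar K\otimes\bar L^{-1}$. For (b), apply (2.2.2) to the two pairings in (3.1.3) and divide by $12$.

For (c), and only here, we use Deligne's theorem that the Quillen metric of smooth data satisfies (3.1.3) ([De, Théorème 11.4], with the constant from [So]). By uniqueness, the $n$-th Quillen metric is $h_{\bar K_n}(\bar L_n)$. This converges to $h_{\bar K}(\bar L)$ by Proposition 2.2.1. ∎

*Remark 3.1.1.* The first isometry in (a) is the defining property of an $\omega$-determinant metric in [We1, §3]. For constants $u,v$, part (b) gives

$$B=\chi(L)\,u-\tfrac12d(L)\,v+\tfrac16(2q-2)\,v.$$

This contains the scaling rules (F2), (3.2.2) and (3.2.3) of [We1], the last being read for norms rather than squared norms.

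**(3.2)** We now check that the pairings in (3.1.3) are those of [We1]. Let $q\ge1$, as the definitions there require, and let $\omega_{\rm can}$ be Arakelov's canonical volume form. The Arakelov metrics on $\mathcal O(P)$ and $K$ are $\omega_{\rm can}$-admissible. They are normalized so that $\int\log\|1_P\|^2\,\omega_{\rm can}=0$ and the residue $K(P)|_P\simeq\mathbb C$ is an isometry [Fa].

Define $\beta$ by

$$dd^c\beta=\omega-\omega_{\rm can},\qquad\int_M\beta\,(\omega+\omega_{\rm can})=0.$$

Each $\omega$-admissible $\bar L$ can be written uniquely as $\bar L_{\rm can}[d(L)\beta]$, with $\bar L_{\rm can}$ smooth and $\omega_{\rm can}$-admissible. In this notation, the definitions in [We1, (2.3)–(2.5)] read as follows.

- The $\omega$-Arakelov metrics on $\mathcal O(P)$ and $K$ are those for which $\bar L_{\rm can}$ carries the Arakelov metric.
- The $\omega$-restriction $\bar L\|_P$ is $\bar L_{\rm can}|_P$.
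- The $\omega$-pairing of $\bar L$ and $\bar L'$ is $\langle\bar L_{\rm can},\bar L'_{\rm can}\rangle$. Indeed, it is defined by Arakelov's formula for two points and extended by linearity.

**Proposition 3.2.1.** (Mean Value Lemma) *For $\omega$-admissible metrics, $\langle\bar L,\bar L'\rangle=\langle\bar L_{\rm can},\bar L'_{\rm can}\rangle$. Hence $h_{\bar K}(\bar L)=h_{\bar K_{\rm can}}(\bar L_{\rm can})$.*

*Proof.* As in Lemma 2.1.1, near a puncture $\beta$ is a multiple of $\phi$ plus a smooth function. So $\beta\in W$ and $\int_{|z|=r}|\beta||\nabla\beta|\,|dz|\to0$. By Green's formula, $\int\beta\,dd^c\beta$ in the sense of (2.2) is the ordinary integral of $\beta(\omega-\omega_{\rm can})$. The bracket in (2.2.2) is therefore

$$d(L)d(L')\int\beta\,(2\omega_{\rm can}+dd^c\beta)=d(L)d(L')\int\beta\,(\omega_{\rm can}+\omega)=0.\qquad∎$$

Thus Theorem 3.1.1 contains [We1, Theorem 5.1.1], and by uniqueness the two determinant metrics coincide. The remaining axiom of [We1], called (F3) there, also follows directly.

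**Corollary 3.2.2.** *Give $K$ and $\mathcal O(P)$ their $\omega$-Arakelov metrics. For every $\omega$-admissible $\bar L$ and every $P\in M$, punctures included, we have an isometry*

$$\lambda_{\bar K}(\bar L)\simeq\lambda_{\bar K}(\bar L(-P))\otimes\bar L\|_P .$$

*Proof.* By Proposition 3.2.1 we may assume $\omega=\omega_{\rm can}$. Then (2.2.1) gives $\langle\bar L',\overline{\mathcal O(P)}\rangle\simeq\bar L'|_P$ for every admissible $\bar L'$. By Theorem 3.1.1(a) and the residue isometry,

$$\lambda_{\bar K}(\bar L)^2\otimes\lambda_{\bar K}(\bar L(-P))^{-2}\simeq\langle\bar L,\overline{\mathcal O(P)}\rangle^2\otimes\langle\bar K(P),\overline{\mathcal O(P)}\rangle^{-1}\simeq(\bar L|_P)^2.\qquad∎$$

*Remark 3.2.1.* Keep the $\omega$-Arakelov metric on $K$. Multiply all the $h_{\bar K}(\bar L)$ by the one constant that turns $h_{\bar K}(\bar K)$ into the $L^2$ metric on $\det H^0(M,K)$. The resulting metrics satisfy the axioms (F0)–(F4) of [We1], so they are its $\omega$-Faltings metrics. By Proposition 3.2.1, the constant does not depend on $\omega$.

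**(3.3)** Let $D=\mathcal O(P_1+\dots+P_N)$, give $K$ and $D$ any metrics of finite energy, and put $\bar E=\bar K\otimes\bar D$. For $n\ge1$ set $\bar\lambda_n=\lambda_{\bar K}(\bar K\otimes\bar E^{n-1})$.

**Corollary 3.3.1.** (Mumford Type Isometries) *We have*

$$\bar\lambda_n^{12}\simeq\langle\bar E,\bar E\rangle^{6n^2-6n+1}\otimes\langle\bar K,\bar D\rangle^{-1}\otimes\langle\bar E,\bar D\rangle^{5-6n}\otimes\mathcal O(e^{a(q)}).$$

*Proof.* For $\bar L=\bar K\otimes\bar E^{n-1}=\bar E^n\otimes\bar D^{-1}$, bimultiplicativity gives

$$\langle\bar L,\bar L\otimes\bar K^{-1}\rangle\simeq\langle\bar E,\bar E\rangle^{n(n-1)}\otimes\langle\bar E,\bar D\rangle^{1-n},$$

$$\langle\bar K,\bar K\rangle\simeq\langle\bar E,\bar E\rangle\otimes\langle\bar K,\bar D\rangle^{-1}\otimes\langle\bar E,\bar D\rangle^{-1}.$$

Substitute these in (3.1.3). ∎

This is [We1, Theorem 5.4.1(b)], where $\Delta_0=\langle E,E\rangle$, $\Delta_1=\langle K,D\rangle^{-1}$ and $\Delta_2^2=\langle E,D\rangle$.

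## §4. The Takhtajan–Zograf form as a first Chern form

**(4.1)** This section is independent of §§2–3. Let $N\ge1$ and $2q-2+N>0$. On the Teichmüller space $T_{q,N}$, let $\psi_j$ be the holomorphic line bundle with fibre $K|_{P_j}$.

Write $M^0=\Gamma\backslash\mathcal H$, where $\mathcal H=\{z=x+iy:y>0\}$, with $P_j$ at $\infty$ and its stabilizer generated by $z\mapsto z+1$. Then $\zeta=e^{2\pi iz}$ is a coordinate at $P_j$, unique up to rotation. *Wolpert's norm* on $\psi_j$ is defined by $\|d\zeta\|=1$.

The tangent vectors to $T_{q,N}$ at $M^0$ are the bounded Beltrami differentials $\mu=y^2\bar\varphi$, where $\varphi=\sum_{n\ge1}a_ne^{2\pi inz}$ is a cusp form of weight $4$ for $\Gamma$. The $j$-th Takhtajan–Zograf metric is defined by the Eisenstein series $E_j(z,2)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\operatorname{Im}\gamma z)^2$. Unfolding and Parseval's formula give

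$$\langle\mu,\mu\rangle_j:=\int_{M^0}|\mu|^2E_j(z,2)\frac{dx\,dy}{y^2}=\int_0^\infty\!\!\int_0^1|\mu|^2dx\,dy=24\sum_{n\ge1}\frac{|a_n|^2}{(4\pi n)^5}.\tag{4.1.1}$$

Choose a basis $(\mu_k)$ of the tangent space, and use the Bers coordinates $t$ given by $\mu=\sum t_k\mu_k$. At $t=0$ the form of this metric is $\omega_{{\rm TZ},j}=\frac i2\sum\langle\mu_k,\mu_l\rangle_j\,dt_k\wedge d\bar t_l$. Put $\omega_{\rm TZ}=\sum_j\omega_{{\rm TZ},j}$.

**Theorem 4.1.1.** (Fujiki–Weng; in this form, Wolpert) *Wolpert's norm is real analytic, and $c_1(\psi_j,\|\cdot\|)=\frac43\omega_{{\rm TZ},j}$. Hence the Takhtajan–Zograf metric is Kähler, and $\frac43\omega_{\rm TZ}$ is the first Chern form of $\bigotimes_j\psi_j$.*

The norms do not involve the marking, so the statement descends to the moduli space.

**(4.2)** We use three standard facts about the Beltrami equation.

(i) For $\|\sigma\|_\infty<1$ there is a unique quasiconformal homeomorphism $w^\sigma$ of $\mathbb C$ that fixes $0,1$ and satisfies $w_{\bar z}=\sigma w_z$. It depends holomorphically on $\sigma$ [AB].

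(ii) Where the coefficient of a quasiconformal map is of class $C^\alpha$, $0<\alpha<1$, the map is locally of class $C^{1,\alpha}$ with nonzero Jacobian [AIM, Chapter 15].

(iii) Extend $\mu=\sum t_k\mu_k$ by zero to the lower half-plane. The universal punctured curve is the quotient of $\{(t,Z):Z\in w^\mu(\mathcal H)\}$ by $w^\mu\Gamma(w^\mu)^{-1}$ [Be]. The puncture at $\infty$ is filled in with $e^{2\pi iZ}$ as holomorphic fibre coordinate.

Let $A=\mathbb C/\mathbb Z$, with measure $dx\,dy$. Let $S$ be the Beurling transform on $L^2(A)$, that is, the Fourier multiplier acting on $e^{2\pi i(nx+\eta y)}$ by $(n-i\eta)/(n+i\eta)$. It is unitary and preserves each frequency $n$ in $x$. It satisfies $Sg_{\bar z}=g_z$ whenever $\nabla g\in L^2(A)$. Since the multiplier is even, $\int_Af_1\,Sf_2=\int_Af_2\,Sf_1$.

Put $\mu^*(z)=\overline{\mu(\bar z)}$ and $\nu=\mu+\mu^*$, and assume $\|\mu\|_\infty<1$.

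**Lemma 4.2.1.** *Let $\sigma=\mu$ or $\nu$. Then $w^\sigma(z)-z$ is $1$-periodic and has limits $c_\pm(\sigma)$ as $y\to\pm\infty$, and*

$$\frac i2\big(c_+(\sigma)-c_-(\sigma)\big)=\int_A\sigma+\sum_{k\ge0}\int_A\sigma\,S(\sigma S)^k\sigma .\tag{4.2.1}$$

*The $k$-th term of the series is at most $\|\sigma\|_2^2\|\sigma\|_\infty^k$ in absolute value.*

*Proof.* Since $\sigma$ is periodic, $w=w^\sigma$ conjugates $z\mapsto z+1$ to an affine map without fixed points. By the normalization, $w(z+1)=w(z)+1$. So $w$ induces a quasiconformal map $G(\zeta)=e^{2\pi iw(z)}$ of the sphere, fixing $0$ and $\infty$.

Near $0$, the coefficient of $G$ is $-(\zeta/\bar\zeta)\mu$. This is $\zeta\log^2|\zeta|$ times a smooth function, so it is Hölder continuous and vanishes at $0$. By (ii), for some $b\ne0$,

$$G=b\zeta+O(|\zeta|^{1+\alpha}),\qquad w_z=\zeta G_\zeta/G=1+O(|\zeta|^\alpha).$$

The same argument applies at $\infty$. Hence $g=w-z$ has limits at both ends of $A$, and $\nabla g$ decays exponentially there. Also $\nabla g$ is locally square integrable, by quasiconformality. Thus $\nabla g\in L^1\cap L^2$.

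The Beltrami equation now reads $g_{\bar z}=\sigma+\sigma Sg_{\bar z}$, so $g_{\bar z}=\sum_{k\ge0}(\sigma S)^k\sigma$ in $L^2$. Insert this series in the right side of the equation and integrate over $A$. The left side gives $\frac12\int_A(g_x+ig_y)=\frac i2(c_+-c_-)$. The bound on the terms is the Cauchy–Schwarz inequality. ∎

**Lemma 4.2.2.** *We have $\int_A\nu=0$ and $\int_A\nu\,S\nu=\frac13\langle\mu,\mu\rangle_j$.*

*Proof.* The function $\mu$ has only negative frequencies in $x$, and $\mu^*$ has only positive ones. Hence $\int_A\nu=0$ and $\int_A\nu\,S\nu=2\int_A\mu\,S\mu^*$.

We have $\mu^*=\sum a_ny^2e^{2\pi in\bar z}\,\mathbf 1_{y<0}$, an orthogonal sum in $L^2(A)$. The function

$$g_n(z)=-2i\,e^{2\pi inz}\int_{-\infty}^{\min(y,0)}s^2e^{4\pi ns}\,ds$$

has square integrable gradient and satisfies $\partial_{\bar z}g_n=y^2e^{2\pi in\bar z}\,\mathbf 1_{y<0}$. For $y>0$ it satisfies $\partial_zg_n=2(4\pi n)^{-2}e^{2\pi inz}$. So $S\mu^*=\sum2a_n(4\pi n)^{-2}e^{2\pi inz}$ on $y>0$, and by (4.1.1),

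$$\int_A\mu\,S\mu^*=\sum_{n\ge1}\frac{2|a_n|^2}{(4\pi n)^2}\int_0^\infty y^2e^{-4\pi ny}dy=4\sum_{n\ge1}\frac{|a_n|^2}{(4\pi n)^5}=\frac16\langle\mu,\mu\rangle_j.\qquad∎$$

**(4.3)** *Proof of Theorem 4.1.1.* The function $w^\mu-z$ is holomorphic for $y<0$, so $c_-(\mu)$ is its mean value on the line $y=-1$. This is holomorphic in $t$ by (i). By (4.2.1), so is $c_+(\mu)$. Therefore, by (iii),

$$e=e^{-2\pi ic_+(\mu)}\,d(e^{2\pi iZ})$$

is a holomorphic frame of $\psi_j$ near $t=0$.

The map $w^\nu$ commutes with complex conjugation. Thus $c_-(\nu)=\overline{c_+(\nu)}$, and $w^\nu\Gamma(w^\nu)^{-1}$ is Fuchsian. The map $w^\nu\circ(w^\mu)^{-1}:w^\mu(\mathcal H)\to\mathcal H$ is conformal and commutes with translation by $1$. So on the fibre over $t$, Wolpert's coordinate at the point $Z=w^\mu(z)$ is $e^{2\pi iw^\nu(z)}$. Consequently

$$\|e\|=\lim_{y\to+\infty}\left|\frac{e^{2\pi i(w^\mu(z)-c_+(\mu))}}{e^{2\pi iw^\nu(z)}}\right|=e^{2\pi\operatorname{Im}c_+(\nu)}.$$

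The left side of (4.2.1) for $\sigma=\nu$ is $-\operatorname{Im}c_+(\nu)$. Since $\int_A\nu=0$, we obtain the exact formula

$$-\log\|e\|^2=4\pi\sum_{k\ge0}\int_A\nu\,S(\nu S)^k\nu,\qquad\nu=\sum_l(t_l\mu_l+\bar t_l\mu_l^*).\tag{4.3.1}$$

The series still converges uniformly near $0$ when $t$ and $\bar t$ are treated as independent variables, so its sum is real analytic. By Lemma 4.2.2,

$$-\log\|e\|^2=\frac{4\pi}3\sum_{k,l}\langle\mu_k,\mu_l\rangle_j\,t_k\bar t_l+O(|t|^3).$$

Applying $dd^c=\frac i{2\pi}\partial\bar\partial$ at $t=0$ gives $\frac43\omega_{{\rm TZ},j}$. As $M^0$ was arbitrary, the theorem follows. ∎

*Remark 4.3.1.* Residues trivialize $\langle E,D\rangle$, so $\bigotimes_j\psi_j\simeq\Delta_1^{-1}\otimes\Delta_2^{2}$. This is the bundle of [We1, Theorem 7.3.1]. Its dual is printed there, but formulas (7.1.5) and (7.3.1) of that paper give the sign above.

Weng metrizes this bundle differently, by means of the derivative $Z'(1)$ of the Selberg zeta function. Given Corollary 3.3.1 and Wolpert's formula $c_1(\bar\Delta_0)=\omega_{\rm WP}/\pi^2$, the curvature formula for his metric is equivalent to the case $n=1$ of the local index theorem of [TZ], which he quotes. Theorem 4.1.1 concerns Wolpert's norm, and neither uses nor reproves that theorem. The exact relation between Wolpert's norm and $Z'(1)$ is given in [Fr].

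## References

[AB] L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, Ann. of Math. **72** (1960), 385–404.

[AIM] K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[Be] L. Bers, Fiber spaces over Teichmüller spaces, Acta Math. **130** (1973), 89–126.

[Bo] J.-B. Bost, Potential theory and Lefschetz theorems for arithmetic surfaces, Ann. Sci. École Norm. Sup. **32** (1999), 241–312.

[De] P. Deligne, Le déterminant de la cohomologie, Contemp. Math. **67** (1987), 93–177.

[Fa] G. Faltings, Calculus on arithmetic surfaces, Ann. of Math. **119** (1984), 387–424.

[Fi] S. Finski, Analytic torsion for surfaces with cusps I. Compact perturbation theorem and anomaly formula, arXiv:1812.10442.

[Fr] G. Freixas i Montplet, An arithmetic Riemann–Roch theorem for pointed stable curves, arXiv:0710.3374.

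[Ha] M. Hajli, The spectral theory of generalized Laplacians associated to integrable metrics on compact Riemann surfaces, arXiv:1301.1793.

[KY] A. A. Kirillov and D. V. Yuriev, Kähler geometry of the infinite-dimensional homogeneous space $M=\mathrm{Diff}_+(S^1)/\mathrm{Rot}(S^1)$, Funct. Anal. Appl. **21** (1987), 284–294.

[MB] L. Moret-Bailly, La formule de Noether pour les surfaces arithmétiques, Invent. Math. **98** (1989), 491–498.

[PTT] J. Park, L. A. Takhtajan and L.-P. Teo, Potentials and Chern forms for Weil–Petersson and Takhtajan–Zograf metrics on moduli spaces, arXiv:1508.02102.

[So] C. Soulé, Géométrie d'Arakelov des surfaces arithmétiques, Astérisque **177–178** (1989), 327–343.

[Te] L.-P. Teo, Bers isomorphism on the universal Teichmüller curve, arXiv:math/0607336.

[TZ] L. A. Takhtajan and P. G. Zograf, A local index theorem for families of $\bar\partial$-operators on punctured Riemann surfaces and a new Kähler metric on their moduli spaces, Comm. Math. Phys. **137** (1991), 399–426.

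[We1] L. Weng, Ω-admissible theory II: New metrics on determinant of cohomology and their applications to moduli spaces of punctured Riemann surfaces, arXiv:math/9810116.

[We2] L. Weng, Ω-admissible theory II. Deligne pairings over moduli spaces of punctured Riemann surfaces, Math. Ann. **320** (2001), 239–283.

[Wo] S. A. Wolpert, Cusps and the family hyperbolic metric, Duke Math. J. **138** (2007), 423–443; arXiv:math/0508470.
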